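\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frechet}{Fr\'echet}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sw}{sw}

\begin{document}
\title{Clustering time series under the \Frechet{} distance\\ with unconstrained centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $k$-center and $k$-median clustering of univariate time series under the continuous \Frechet{} distance when the centers may be arbitrary curves. Both problems are NP-hard for $k=1$. The known approximation schemes bound the number of vertices of the centers, which can cost a factor of $2$ even on inputs with four vertices. For $n$ time series with at most $m$ vertices each, we compute a $(1+\eps)$-approximation to the unconstrained optimum in time $f(k,m,\eps)\,n\log n$. More generally, in time $f(k,\ell,\eps)\,nm\log(nm)$ we compete with all centers, of any complexity, that have at most $\ell$ large oscillations. A good center may need $\Omega(n)$ vertices, but we show that it is always described by a short skeleton and one additional number. Unless $\mathrm P=\mathrm{NP}$, no approximation scheme exists if $k$ is unbounded, if $m$ is unbounded, or if the curves lie in the plane.

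\medskip\noindent
Keywords: time series, clustering, average curve, \Frechet{} distance, approximation algorithms.
\end{abstract}

\section{Introduction}

A time series records a signal at a sequence of moments. Two recordings of one process rarely run at the same speed, and the \Frechet{} distance accounts for this by aligning them before it compares their values. To summarize many recordings, one looks for $k$ curves, the \emph{centers}, that minimize the largest distance ($k$-center) or the sum of the distances ($k$-median) from the recordings to their nearest centers. For $k=1$ these are the minimum enclosing ball problem and the average curve problem.

In their basic form these problems allow any curve as a center. Little is known about this form on the algorithmic side. Searching the joint parameter space of the input takes time exponential in the number $n$ of curves~\cite{HR14}, and choosing centers among the inputs loses a factor of $2$. Driemel, Krivo\v{s}ija and Sohler~\cite{DKS16} pointed out that a center may be as complex as its entire cluster. They introduced $(k,\ell)$-clustering, in which a center has at most $\ell$ vertices, and gave near-linear-time approximation schemes for it. Later approximation schemes keep such a bound. The bound guards against overfitting, but it changes the optimum: there are time series with four vertices for which every center with $o(n)$ vertices is worse than the best center by a factor of $2-o(1)$ (Section~\ref{sec:size}). We show that the bound is not needed to obtain an approximation scheme.

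\paragraph{Our results}
For $n$ time series with at most $m$ vertices, we approximate the unconstrained $k$-center and $k$-median optimum within $1+\eps$ in time $f(k,m,\eps)\,n\log n$ (Corollary~\ref{cor:main}). As far as we know, no polynomial-time algorithm with a ratio below $2$ was known, even for $k=1$ and general constant $m$.

The same algorithms handle long time series, in time $f(k,\ell,\eps)\,nm\log(nm)$ (Theorems~\ref{thm:center} and~\ref{thm:median}). They then compete with a class of solutions in which only the number $\ell$ of large oscillations of a center is bounded. This class contains all solutions of $(k,\ell+1)$-clustering. If the inputs are curves with $\ell+1$ vertices disturbed by noise of amplitude $\nu$, our cost is within $1+\eps$ of the unconstrained optimum plus $\nu$ per curve. Our centers are longer than those of~\cite{DKS16}, as they must be.

The result needs all three of its restrictions (Theorem~\ref{thm:hard}). Both problems are APX-hard for $k=3$ if $m$ is unbounded, and also for $k=3$ and constant $m$ if the curves lie in the plane. The $k$-median problem is APX-hard for constant $m$ if $k$ is unbounded.

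\paragraph{Challenge and ideas}
A good center reverses its direction briefly wherever some input curve needs it to. There may be $\Omega(n)$ such places, and a small sample of the input reveals almost none of them. Candidate centers therefore cannot be enumerated.

Our main observation is that small reversals never compete with each other. If a curve is at distance $x\ge\delta$ from a center, then the center can be given further reversals of length $2\delta$ without exceeding distance $x$. A center is thus summarized by a \emph{skeleton}, which records its large reversals, and by the number $\delta$. Each input curve may choose the small reversals that suit it best, and a single curve realizes all these choices at once (Theorem~\ref{thm:realize}). If $\delta$ is the distance from the center to the nearest input curve, then this summary loses nothing, and every large reversal is visible in that input curve. For long inputs we show in addition that the relevant vertices of a skeleton lie close to the most prominent extrema of a few sampled curves (Lemma~\ref{lem:cand}).

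\paragraph{Related work}
Buchin et al.~\cite{BDG19} proved that the unconstrained $1$-center problem is NP-hard for time series. Buchin, Driemel and Struijs~\cite{BDS20} proved that the unconstrained $1$-median problem is NP-hard, and W[1]-hard with parameter $n$. Both reductions use long input curves. Har-Peled and Raichel~\cite{HR14} approximate the mean of a constant number of $c$-packed curves, and Meintrup, Munteanu and Rohde~\cite{MMR19} choose the centers among the inputs. For centers of bounded complexity, the schemes of~\cite{DKS16} were extended to higher dimensions~\cite{BDR21,CH23}, to the discrete \Frechet{} distance~\cite{BDS20,NT20}, and for that distance to arbitrary $k$~\cite{DHPS25,DHPSY26}.

We borrow several tools. Skeletons are the signatures of~\cite{DKS16} with a different treatment of the two ends, and the idea of placing candidate vertices near the extrema of the input comes from the same paper. Curves that are monotone up to small reversals are standard in one dimension, see~\cite{BDNP22}. Our sampling distribution is the sensitivity distribution of~\cite{LS10,FL11}. Colorings were used to prove hardness of unconstrained clustering in $\ell_\infty$ by Cohen-Addad, Karthik and Lee~\cite{CKL21}.

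\section{Preliminaries}

A \emph{curve} is a continuous piecewise linear function $\tau:[0,1]\to\mathbb R$, written as the sequence of its vertices. Subcurves may be single points. The \Frechet{} distance is
\[
d(\tau,c)=\min_{\varphi,\psi}\ \max_{t}\ |\tau(\varphi(t))-c(\psi(t))|,
\]
where $\varphi,\psi$ range over the continuous nondecreasing surjections of $[0,1]$. Such a pair is a \emph{matching}. The distance is a pseudometric, and for curves with $m$ and $r$ vertices it can be computed in time $O(mr\log(mr))$~\cite{AG95}. We use the real RAM with rounding.

A \emph{drop} of $\tau$ is a difference $\tau(s)-\tau(t)$ with $s<t$. For $y\ge0$, the number of \emph{$y$-swings} $\sw_y(\tau)$ is the largest $r$ for which there are times $t_0<\dots<t_r$ such that the differences $\tau(t_j)-\tau(t_{j-1})$ alternate in sign and exceed $2y$ in absolute value. A curve with $m$ vertices has $\sw_0\le m-1$.

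A value $v$ is a \emph{$y$-peak} of $\tau$ if it is the maximum of $\tau$ on some interval at both ends of which $\tau<v-2y$. The supremum of these $y$ is the \emph{prominence} of $v$. \emph{Valleys} are defined symmetrically.

\begin{lemma}\label{lem:swing}
Let $d(\tau,c)\le x$ and $y\ge 0$.
\begin{enumerate}
\item[(i)] $\sw_{x+y}(\tau)\le\sw_y(c)$.
\item[(ii)] Every $(x+y)$-peak of $\tau$ is within $x$ of a $y$-peak of $c$.
\item[(iii)] The curve $c$ has at most $\sw_y(c)/2$ distinct $y$-peaks.
\end{enumerate}
Statements (ii) and (iii) also hold for valleys.
\end{lemma}
\begin{proof}
For (i), transfer the times $t_j$ through a matching. For (ii), transfer the interval that witnesses the peak $v$. The maximum $v'$ of $c$ on the matched interval is within $x$ of $v$, and at both ends $c<v-x-2y\le v'-2y$.

For (iii), choose a witnessing interval and a time of the maximum for each of $j$ distinct peaks, and sort these times. Of two consecutive peaks, the interval of the lower one does not contain the time of the higher one. So between them $c$ is more than $2y$ below both. Together with the outer ends of the first and the last interval, this gives $2j$ swings.
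\end{proof}

\subsection{Problem statement}

We are given a set $P$ of $n$ curves with at most $m$ vertices each. A set $C$ of at most $k$ curves charges $\min_{c\in C}d(\tau,c)$ to $\tau\in P$. Its \emph{cost} is the maximum of the charges for $k$-center and their sum for $k$-median. Let $\opt_k$ be the infimum of the cost over all such $C$.

\begin{definition}
For $\ell\ge1$, an \emph{admissible solution} consists of at most $k$ pairs $(c_i,\delta_i)$, where $c_i$ is a curve of any complexity, $\delta_i\ge0$, and $\sw_{\delta_i}(c_i)\le\ell$. It charges
\[
\min_i\ \max\{\delta_i,\ d(\tau,c_i)\}
\]
to $\tau$. The infimum of the cost of admissible solutions is $\opt^*_{k,\ell}$.
\end{definition}

Thus oscillations of size up to $2\delta_i$ are free, at the price that distances below $\delta_i$ count as $\delta_i$. Clearly $\opt_k\le\opt^*_{k,\ell}$. Taking $\delta_i=0$ shows that $\opt^*_{k,\ell}$ is at most the optimum for centers with $\ell+1$ vertices.

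\begin{observation}\label{obs:bench}
Suppose that every input curve is within distance $\nu$ of a curve with at most $\ell+1$ vertices. Then $\opt^*_{k,\ell}\le\opt_k+\nu$ for $k$-center, and $\opt^*_{k,\ell}\le\opt_k+n\nu$ for $k$-median.
\end{observation}
\begin{proof}
Given centers $c_i$, put $\delta_i=\nu+\min_{\tau\in P}d(\tau,c_i)$. Lemma~\ref{lem:swing}(i) gives $\sw_{\delta_i}(c_i)\le\ell$, and no charge grows by more than $\nu$.
\end{proof}

Throughout, $k\le n$, $\eps\le1/2$, $1/\eps$ is an integer, and
\[
q=\ell+4/\eps .
\]
We prove ratios $1+O(\eps)$, which suffices after rescaling $\eps$.

\section{On skeletons of time series}

\begin{definition}\label{def:follow}
Let $x,\delta\ge0$ and $a\le b$. A curve $\tau$ \emph{$(x,\delta)$-follows} the edge $(a,b)$ if
\begin{enumerate}
\item[(F1)] $|\tau(0)-a|\le x$ and $|\tau(1)-b|\le x$,
\item[(F2)] all values of $\tau$ lie in $[a-x,b+x]$, and
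\item[(F3)] no drop of $\tau$ exceeds $2x+2\delta$.
\end{enumerate}
For $a>b$ we apply this to $-\tau$ and $(-a,-b)$. The curve $\tau$ $(x,\delta)$-follows $\sigma=z_0,\dots,z_r$ if it can be cut into $r$ consecutive pieces such that piece $i$ $(x,\delta)$-follows $(z_{i-1},z_i)$. We let $\rho_{\sigma,\delta}(\tau)$ be the least $x\ge\delta$ for which $\tau$ $(x,\delta)$-follows $\sigma$.
\end{definition}

The least value exists because the conditions are closed and the cuts range over a compact set. The first statement of the next lemma is well known.

\begin{lemma}\label{lem:basic}
(i) $d(\tau,\sigma)\le x$ if and only if $\tau$ $(x,0)$-follows $\sigma$.

(ii) If $\tau$ $(x,\delta)$-follows $\sigma$ and $d(\tau,\tau')\le y$, then $\tau'$ $(x+y,\delta)$-follows $\sigma$. In particular, $\rho_{\sigma,\delta}$ is $1$-Lipschitz.

(iii) $\max\{\delta,d(\tau,\sigma)/2\}\le\rho_{\sigma,\delta}(\tau)\le\max\{\delta,d(\tau,\sigma)\}$.
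\end{lemma}
\begin{proof}
Transferring the cuts through a matching proves (ii) and the forward direction of (i). For the converse, consider an edge with $a\le b$. Match $\tau(t)$ to the point $\max\{a,\max_{s\le t}\tau(s)-x\}$, and finally move to $b$ while $\tau$ rests at its end. By (F1)--(F3), this is a matching within distance $x$. Statement (iii) follows from (i), since a curve that $(x,\delta)$-follows $\sigma$ also $(x+\delta,0)$-follows it.
\end{proof}

\subsection{One curve serves all followers}

The next theorem allows us to treat a pair $(\sigma,\delta)$ as a center whose distance to $\tau$ is $\rho_{\sigma,\delta}(\tau)$.

\begin{theorem}\label{thm:realize}
Let $\sigma$ have $r$ edges and let $\delta\ge0$. Suppose that every $\tau\in P$ $(x_\tau,\delta)$-follows $\sigma$ for some $x_\tau\ge\delta$. Then there is a curve $c$ with $O(n(m+r))$ vertices such that $d(\tau,c)\le x_\tau$ for all $\tau\in P$.
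\end{theorem}

For $w\ge0$, $b-a\ge2w$ and a sorted list $M=(\mu_1\le\dots\le\mu_s)$ in $[a+w,b-w]$, define the \emph{zigzag}
\[
Z(a,b;M)=a,\ \mu_1+w,\ \mu_1-w,\ \dots,\ \mu_s+w,\ \mu_s-w,\ b .
\]
We show that each follower is close to some zigzag, and that it stays close when the list grows.

\begin{lemma}\label{lem:exist}
Let $x\ge w$ and $b-a\ge 2w$. If $\tau$ $(x,w)$-follows $(a,b)$, then $d(\tau,Z(a,b;M))\le x$ for a list $M$ with at most one entry per vertex of $\tau$.
\end{lemma}
\begin{proof}
If no drop exceeds $2x$, take the empty list. Otherwise $x\ge w>0$. Let $t_2$ be the infimum of the times at which a drop larger than $2x$ ends. Let $T$ be the maximum of $\tau$ on $[0,t_2]$, attained at $t_1$. Then $\tau(t_2)=T-2x$, so (F2) gives $a\le T-x\le b$. Put
\[
a'=\max\{a,\ T-x-2w\},\qquad u=a'+2w .
\]
Then $u\le b$, $\ T-x\le u\le T+x$, and $T-3x\le a'\le T-x$. These inequalities give the following.
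\begin{itemize}
\item The piece on $[0,t_1]$ has no drop above $2x$ and $(x,0)$-follows $(a,u)$.
\item The piece on $[t_1,t_2]$ has values in $[T-2x,T]$ and $(x,0)$-follows $(u,a')$.
\item The piece on $[t_2,1]$ has values at least $\max\{a-x,T-2x-2w\}=a'-x$, and it $(x,w)$-follows $(a',b)$.
\end{itemize}
We set $\mu_1=a'+w$ and repeat the argument on the last piece and the edge $(a',b)$.

Let $T'$ be the maximum used in the next round, if there is one. After $t_2$ the curve falls below $T'-2x$ but not below $T-2x-2w$. Hence $T'>T-2w\ge\tau(t_2)$, and $T'$ is attained at a vertex of $\tau$ after $t_2$. So different rounds use different vertices.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $x\ge w$ and $d(\tau,Z(a,b;M))\le x$. If $M'$ arises from $M$ by inserting any $\mu\in[a+w,b-w]$, then $d(\tau,Z(a,b;M'))\le x$.
\end{lemma}
\begin{proof}
The insertion replaces one edge $(a',b')$ with $a'\le\mu-w$ and $\mu+w\le b'$ by $a',\mu+w,\mu-w,b'$. We may therefore assume that $\tau$ $(x,0)$-follows $(a',b')$. Note that $\tau(0)\le\mu-w+x$.

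Let $t^+$ be the last time such that $\tau\le\mu+w+x$ on $[0,t^+]$. Let $t$ be the last time in $[0,t^+]$ with $\tau(t)\le\mu-w+x$. We claim that $\tau(t)\ge\mu+w-x$. If $t<t^+$, then $\tau(t)=\mu-w+x$, and the claim follows from $x\ge w$. If $t=t^+<1$, then $\tau(t)=\mu+w+x$. If $t=1$, then $\tau(t)\ge b'-x$. So $\tau(t)$ is within $x$ of both $\mu+w$ and $\mu-w$.

Before $t$ we have $\tau\le\mu+w+x$. After $t$ we have $\tau\ge\mu-w-x$: this is clear up to $t^+$, and beyond $t^+$ it holds because no drop exceeds $2x$. Thus the part before $t$ $(x,0)$-follows $(a',\mu+w)$, and the part after $t$ $(x,0)$-follows $(\mu-w,b')$. The edge between them is matched to the point $\tau(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We treat the edges of $\sigma$ separately. By symmetry, consider an edge $(a,b)$ with $a\le b$, and put $w=\min\{\delta,(b-a)/2\}$. The corresponding piece of $\tau$ $(x_\tau,w)$-follows this edge, since (F2) bounds its drops by $b-a+2x_\tau$. Lemma~\ref{lem:exist} gives a list $M_\tau$. Let $M$ be the sorted union of these lists, with multiplicities. By Lemma~\ref{lem:insert}, the zigzag $Z(a,b;M)$ is within $x_\tau$ of the piece of every $\tau$. The curve $c$ is the concatenation of these zigzags.
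\end{proof}

\subsection{Useful properties of skeletons}

Write a curve $c$ as its sequence of endpoints and turning points, so that the directions of the edges alternate. (A constant curve is one edge of length zero.) Call an edge \emph{short} if its length is at most $2\delta$, and \emph{long} otherwise. While there is a short edge that has two neighbors and is no longer than either, delete both of its vertices. The result is a \emph{$\delta$-skeleton} of $c$.

\begin{lemma}\label{lem:skel}
Let $\sigma$ be a $\delta$-skeleton of $c$.
\begin{enumerate}
\item[(i)] The curve $c$ $(0,\delta)$-follows $\sigma$, with cuts at the surviving vertices. Hence every curve $\tau$ $(x,\delta)$-follows $\sigma$ for $x=\max\{\delta,d(\tau,c)\}$.
\item[(ii)] There are at most $\sw_\delta(c)$ long edges, and no three short edges have the same length.
\item[(iii)] Every vertex of $\sigma$ is within $2\delta$ of $c(0)$ or $c(1)$, or it is a $\delta$-peak or $\delta$-valley of $c$.
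\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, consider the deletion of a descending edge $(z_i,z_{i+1})$. Then $z_{i-1}\le z_{i+1}<z_i\le z_{i+2}$, so the three merged pieces of $c$ stay in $[z_{i-1},z_{i+2}]$. A drop lies in one of the two ascending pieces or is at most $z_i-z_{i+1}\le2\delta$. This proves (i) by induction, using Lemma~\ref{lem:basic}(ii) for the second sentence.

In $\sigma$, no short edge has an edge at least as long somewhere on each side. Otherwise the shortest edge strictly between these two could be deleted. So no three short edges are equally long, and the long edges are consecutive. Since they alternate, there are at most $\sw_\delta(c)$ of them. This is (ii).

For (iii), a vertex between two long edges is a $\delta$-peak or $\delta$-valley by (i). Any other vertex is an endpoint or belongs to a short edge $e$. By symmetry, assume that $e$ is longer than all earlier edges. Each earlier edge is then short and has a longer edge after it, so the lengths increase up to $e$. As the directions alternate, the range of $e$ contains the ranges of all earlier edges, and hence $c(0)$.
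\end{proof}

We call $c$ \emph{$\delta$-rounded} if $\sw_\delta(c)\le\ell$ and its vertices are multiples of $\eps\delta$. By Lemma~\ref{lem:skel}(ii), a $\delta$-skeleton of such a curve has at most $\ell+2\cdot 2/\eps=q$ edges.

\begin{observation}\label{obs:round}
Let $\delta_0>0$, $\sw_{\delta_0}(c)\le\ell$ and $\delta\ge(1+\eps)\delta_0$. There is a $\delta$-rounded curve $c'$ such that, for all $\tau$,
\[
\max\{\delta,d(\tau,c')\}\le\frac{\delta}{\delta_0}\,\max\{\delta_0,d(\tau,c)\}.
\]
\end{observation}
\begin{proof}
Round the vertices of $c$ to the nearest multiples of $\eps\delta$. Then $d(c,c')\le\eps\delta/2\le\delta-\delta_0$. Apply Lemma~\ref{lem:swing}(i) and the triangle inequality.
\end{proof}

\subsection{Generating candidate skeletons}

For a finite set $V\subset\mathbb R$, let $\Gamma(V,\delta)$ be the set of curves with at most $q$ edges whose vertices are multiples of $\eps\delta$ within distance $9q\delta$ of $V$.

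\begin{lemma}\label{lem:cand}
Let $c$ be $\delta$-rounded, with $\delta>0$. For $\tau\in P$ put $x_\tau=\max\{\delta,d(\tau,c)\}$, and let $V_\tau$ consist of the two endpoint values and the $(x_\tau+\delta)$-peaks and $(x_\tau+\delta)$-valleys of $\tau$. There is a family $\mathcal Q$ of at most $q$ subsets of $P$ with the following property.

Let $S\subseteq P$ contain a curve $\pi$ with $d(\pi,c)\le\delta$, and let $V\supseteq\bigcup_{\tau\in S}V_\tau$. Then some $\sigma'\in\Gamma(V,\delta)$ satisfies, for all $\tau\in P$:
\begin{enumerate}
\item[(i)] $\rho_{\sigma',\delta}(\tau)\le x_\tau+2\delta$;
\item[(ii)] $\rho_{\sigma',\delta}(\tau)\le x_\tau$, if $x_\tau\le\delta/\eps$ and every $Q\in\mathcal Q$ that contains $\tau$ meets $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be a $\delta$-skeleton of $c$. Continue the deletions to obtain a $3\delta$-skeleton $\Sigma$ of both $c$ and $\sigma$. By Lemmas~\ref{lem:skel}(iii) and~\ref{lem:swing}(ii), every vertex of $\Sigma$ is within $7\delta$ of $V_\pi$.

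Each edge $(a,b)$ of $\Sigma$ corresponds to a \emph{stretch} of $\sigma$. We describe the case $a<b$. The case $a>b$ is its mirror image, and a constant $c$ needs no further argument. The stretch stays in $[a,b]$ and has no drop above $6\delta$. Call its descending edges \emph{back edges}. A \emph{knot} is a connected component $[u,v]$ of the union of the closed ranges of the back edges of the stretch. There are at most $q$ knots in all stretches together, and each has length at most $6q\delta$. A level outside the knots is never crossed downwards. Hence the stretch runs through its knots in increasing order, and it does not exceed $v$ before the last back edge of the knot $[u,v]$ has ended.

Call a knot $I=[u,v]$ \emph{distant} if $u-a\ge2\delta/\eps$. For such a knot let
\[
Q_I=\{\tau\in P:\ V_\tau\cap[u-\delta/\eps,\ v+\delta/\eps]\ne\emptyset\}.
\]
These sets form $\mathcal Q$. We \emph{remove} each distant knot with $Q_I\cap S=\emptyset$ by deleting the vertices of its back edges. Let $\sigma'$ be the result. Each of its vertices belongs to $\Sigma$, to a knot that is not distant, or to a knot with $Q_I\cap S\neq\emptyset$. It is therefore within $(7+2/\eps+6q)\delta\le9q\delta$ of $V$. So $\sigma'\in\Gamma(V,\delta)$.

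Fix $\tau$, write $x=x_\tau$, and cut $\tau$ so that it $(x,\delta)$-follows $\sigma$. A new edge $(f,f')$ of $\sigma'$ replaces a part of a stretch whose back edges all lie in removed knots. This part stays in $[f,f']$, so the concatenation of the corresponding pieces of $\tau$ satisfies (F1) and (F2) for $(f,f')$. Consider times $s<t$ in this concatenation, in the pieces of edges $e$ and $e'$ of $\sigma$. If $e=e'$ is ascending, then $\tau(s)-\tau(t)\le2x+2\delta$. Otherwise the upper end $z$ of $e$ comes no later than the lower end $z'$ of $e'$, and
\[
\tau(s)-\tau(t)\le z-z'+2x\le 6\delta+2x .
\]
Thus $\tau$ $(x+2\delta,\delta)$-follows $\sigma'$, which proves (i).

For (ii), let $x\le\delta/\eps$ and suppose that $\tau(s)-\tau(t)>2x+2\delta$. Then $z'<z$, so $z'$ is the lower end of a back edge in a removed knot $I=[u,v]$, and $\tau(t)\ge u-x$. Let $s_0$ be the cut at which the stretch begins, and let $T$ be the maximum of $\tau$ on $[s_0,t]$. Then
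\[
T-2x-2\delta>\tau(t)\ge u-x\ge a+x\ge\tau(s_0),
\]
where we used that $I$ is distant. So $T$ is an $(x+\delta)$-peak of $\tau$, and $T\ge u$. If $e'$ is ascending, then by (F3) the value $T$ is not attained in its piece before time $t$. In either case $T$ is attained in the piece of an edge that ends no later than $z'$, and so $T\le v+x$. Hence $\tau\in Q_I$. But $Q_I$ misses $S$, contrary to the assumption in (ii). So there is no such drop, and $\tau$ $(x,\delta)$-follows $\sigma'$.
\end{proof}

\section{$k$-center}

Both algorithms start from a constant-factor approximation (Section~\ref{sec:const}) and use the subroutines of Section~\ref{sec:compute}.

\begin{algorithm}[h]
\caption{Unconstrained $k$-center}\label{alg:center}
Compute the solution $A$ of Lemma~\ref{lem:const} and its cost $D$; if $D=0$, return $A$\;
\For{$\delta=(1+\eps)^jD/32$, $j=0,1,\dots$, as long as $\delta<D$}{
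Let $V$ be the set of endpoint values, $2\delta$-peaks and $2\delta$-valleys of all inputs\;
\If{at most $19k(\ell+2)q/\eps$ multiples of $\eps\delta$ lie within $9q\delta$ of $V$}{
Search for $\sigma_1,\dots,\sigma_k\in\Gamma(V,\delta)$ with $\min_i\rho_{\sigma_i,\delta}(\tau)\le\delta$ for all $\tau\in P$\;
If they exist, assign each $\tau$ to such an $i$, apply Theorem~\ref{thm:realize} to each cluster, and return the resulting curves\;
}}
Return $A$\;
\end{algorithm}

\begin{theorem}\label{thm:center}
For the $k$-center objective, one can compute at most $k$ curves of cost at most $(1+\eps)\opt^*_{k,\ell}$ deterministically in time $(kq)^{O(kq)}\,nm\log(nm)$.
\end{theorem}
\begin{proof}
Consider an admissible solution of cost $G$. Lemma~\ref{lem:const} gives $G\ge D/32$. Algorithm~\ref{alg:center} never returns a solution of cost above $D$, so we may assume $0<(1+\eps)^2G<D$. The loop then contains a value $\delta\in[(1+\eps)G,(1+\eps)^2G]$. It suffices to show that the search succeeds for this value, since a success at any value $\delta$ yields cost at most $\delta$.

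Discard the pairs that serve no input curve. The others have $\delta_i\le G$, and hence $\sw_G(c_i)\le\ell$. By Observation~\ref{obs:round}, there are at most $k$ curves $c_i'$ that are $\delta$-rounded and such that the nonempty sets $X_i=\{\tau\in P: d(\tau,c_i')\le\delta\}$ cover $P$.

By Lemma~\ref{lem:swing}, every element of $V$ is within $\delta$ of an endpoint value, $\delta$-peak or $\delta$-valley of some $c_i'$, and there are at most $k(\ell+2)$ such numbers. Each accounts for at most $2(9q+1)/\eps+1\le19q/\eps$ multiples of $\eps\delta$. So the test in line~4 is passed. Now apply Lemma~\ref{lem:cand} to $c_i'$ with $S=X_i$. Every $\tau\in X_i$ has $x_\tau=\delta$, and every set that contains $\tau$ meets $S$. Part (ii) gives $\sigma_i\in\Gamma(V,\delta)$ with $\rho_{\sigma_i,\delta}\le\delta$ on $X_i$.

The loop has $O(1/\eps)$ rounds. In each, line~4 is checked by sorting $V$, and at most $(kq)^{O(kq)}$ tuples are tested, each in time $O(nkmq^2)$.
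\end{proof}

\section{$k$-median}

Let $A$ be the solution of Lemma~\ref{lem:const} and $D$ its cost. We may assume $D>0$. Put $\alpha=260$. Assign each $\tau\in P$ to a nearest center $a(\tau)\in A$, and let $n(\tau)$ be the size of its cluster. Define
\[
s(\tau)=\frac{\alpha\,d(\tau,a(\tau))}{D}+\frac{1+\alpha}{n(\tau)},\qquad
K=\sum_{\tau\in P}s(\tau)=O(k),\qquad \omega(\tau)=\frac{s(\tau)}{K}.
\]
The following sensitivity bound is standard~\cite{LS10,FL11}.

\begin{lemma}\label{lem:sens}
Let $h$ be a nonnegative $1$-Lipschitz function on curves with $H=\sum_{\tau\in P}h(\tau)\ge D/\alpha$. Then $h(\tau)\le KH\,\omega(\tau)$ for all $\tau\in P$.
\end{lemma}
\begin{proof}
Averaging over the cluster of $a=a(\tau)$ gives $h(a)\le(H+D)/n(\tau)$. Hence $h(\tau)\le d(\tau,a)+(H+D)/n(\tau)\le H s(\tau)$.
\end{proof}

By Lemma~\ref{lem:const}, this applies to the charges of any admissible solution. It also applies to $\min_i\rho_{\sigma_i,\delta_i}$ for any $k$ curves $\sigma_i$ with at most $q$ edges.

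Lemma~\ref{lem:cand} needs a sampled curve within distance $\delta$ of the center. We make this likely by increasing $\delta$.

\begin{lemma}\label{lem:raise}
An admissible solution of cost $G$ can be changed into one of cost at most $(1+\eps)G$ in which every pair $(c_i,\delta_i)$ satisfies
\[
\frac{\eps G}{kn}\le\delta_i\le2G
\qquad\text{and}\qquad
\omega\big(\{\tau\in P: d(\tau,c_i)\le\delta_i\}\big)\ge\frac{\eps}{2kK}.
\]
\end{lemma}
\begin{proof}
Let $\beta=\eps G/k$, and process the pairs in turn. The cost is continuous and nondecreasing in $\delta_i$, and increasing $\delta_i$ preserves admissibility. Increase $\delta_i$ to the first value at which the cost has grown by $\beta$. If there is no such value, then other pairs exist, and deleting this pair costs at most $\beta$; in that case delete it. The cost never exceeds $(1+\eps)G\le2G$.

Suppose that the pair is kept, and let $Y$ be the set of curves whose charge grew in this step. Each $\tau\in Y$ has $d(\tau,c_i)\le\delta_i$ and a new charge of at most $\delta_i$. The new charges on $Y$ sum to at least $\beta$. So $\delta_i\ge\beta/n$, and Lemma~\ref{lem:sens} gives $\omega(Y)\ge\beta/(2GK)$.

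Finally, let $\delta<\delta_i$ be a value passed on the way. By the choice of $\delta_i$, some charge grows between $\delta$ and $\delta_i$. At $\delta$, that charge is determined by pair $i$ and is at least $\delta$. Hence $\delta\le2G$, and so $\delta_i\le2G$.
\end{proof}

For a curve $\tau$, let $V(\tau)$ consist of its endpoint values, its $\ell$ most prominent peaks and its $\ell$ most prominent valleys (all of them if there are fewer). In the setting of Lemma~\ref{lem:cand} we have $\sw_{x_\tau+\delta}(\tau)\le\ell$ by Lemma~\ref{lem:swing}(i). Part (iii) of that lemma then gives $V_\tau\subseteq V(\tau)$. Note that $V(\tau)$ does not depend on the unknown center.

\begin{algorithm}[h]
\caption{Unconstrained $k$-median}\label{alg:median}
Draw a sample $S$ of $\lceil(2kqK/\eps)\ln(200kq)\rceil$ curves from $\omega$, and put $V=\bigcup_{\tau\in S}V(\tau)$\;
Let $\mathcal D$ be the set of numbers $(1+\eps)^j\eps D/(\alpha kn)\le8D$ with $j\ge0$\;
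Let $\mathcal C=\{(\sigma,\delta):\delta\in\mathcal D,\ \sigma\in\Gamma(V,\delta)\}$\;
Draw a new sample $S'$ of $\lceil3K\eps^{-2}\ln(200|\mathcal C|^k)\rceil$ curves from $\omega$\;
Choose $k$ pairs from $\mathcal C$ that minimize $\sum_{\tau\in S'}\min_i\tilde\rho_{\sigma_i,\delta_i}(\tau)/\omega(\tau)$, where $\tilde\rho$ is the approximation from Lemma~\ref{lem:compute}\;
Assign each $\tau\in P$ to the pair with the least $\tilde\rho$, and apply Theorem~\ref{thm:realize} to each cluster\;
Return the resulting curves if $\sum_{\tau\in P}\min_i\tilde\rho_{\sigma_i,\delta_i}(\tau)<D$, and $A$ otherwise\;
\end{algorithm}

\begin{theorem}\label{thm:median}
For the $k$-median objective, one can compute in time $(kq)^{O(kq)}\,nm\log(nm)$ at most $k$ curves whose cost is at most $(1+\eps)\opt^*_{k,\ell}$ with constant probability.
\end{theorem}
\begin{proof}
Fix an admissible solution of cost $G\le(1+\eps)\opt^*_{k,\ell}$. Then $G\ge D/\alpha$. Algorithm~\ref{alg:median} never returns a solution of cost above $D$, so we may assume $G<D$.

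Apply Lemma~\ref{lem:raise}. For each pair, $\mathcal D$ contains a value $\hat\delta_i\in[(1+\eps)\delta_i,(1+\eps)^2\delta_i]$. Observation~\ref{obs:round} gives $\hat\delta_i$-rounded curves $\hat c_i$. The pairs $(\hat c_i,\hat\delta_i)$ form an admissible solution, with charges $h$ and cost $H\le(1+\eps)^3G$. Every curve within $\delta_i$ of $c_i$ is within $\hat\delta_i$ of $\hat c_i$. Let $X_1,X_2,\dots$ be the clusters of this solution, and let $\mathcal Q_i$ be the family that Lemma~\ref{lem:cand} gives for $\hat c_i$.

Call $Q\in\mathcal Q_i$ \emph{heavy} if the charges on $Q\cap X_i$ sum to at least $\eps H/(kq)$. In that case $\omega(Q)\ge\eps/(kqK)$ by Lemma~\ref{lem:sens}. Consider the heavy sets and the sets $\{\tau: d(\tau,\hat c_i)\le\hat\delta_i\}$. There are at most $2kq$ of them, and each has probability at least $\eps/(2kqK)$. With probability at least $0.99$, the sample $S$ meets them all. Then Lemma~\ref{lem:cand} gives pairs $(\sigma_i,\hat\delta_i)\in\mathcal C$, and $\tau\in X_i$ pays at most
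\begin{itemize}
\item $(1+2\eps)h(\tau)$, if $h(\tau)>\hat\delta_i/\eps$;
\item $h(\tau)$, if $h(\tau)\le\hat\delta_i/\eps$ and all sets of $\mathcal Q_i$ that contain $\tau$ are heavy;
\item $3h(\tau)$ in the remaining case.
\end{itemize}
The charges of the curves in the last case sum to at most $\eps H$. So some $k$ pairs of $\mathcal C$ have total cost at most $(1+4\eps)H$.

Now fix any $k$ pairs of $\mathcal C$. Put $g=\min_i\rho_{\sigma_i,\delta_i}$ and $F=\sum_{\tau\in P}g(\tau)$. For $\tau$ drawn from $\omega$, the variable $g(\tau)/\omega(\tau)$ has mean $F$, and by Lemma~\ref{lem:sens} it lies in $[0,KF]$. By the Chernoff bound, its average over $S'$ differs from $F$ by more than $\eps F$ with probability at most $2\exp(-\eps^2|S'|/(3K))$. So with probability at least $0.99$ all tuples are estimated within a factor $1\pm\eps$. The returned solution then costs at most $(1+O(\eps))H$.

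For the running time, $|V|=(kq)^{O(1)}$ and $|\mathcal C|=(kq)^{O(q)}\log n$. Line~5 takes time $(kq)^{O(kq)}\,m\log m\,\log^{k+1}n$, and $\log^{k+1}n\le k^{O(k)}n$. The other steps take time $(kq)^{O(1)}nm\log(nm)$, apart from listing $\mathcal C$.
\end{proof}

Observation~\ref{obs:bench} with $\nu=0$ and $\ell=m-1$ now gives the result for the unconstrained problems.

\begin{corollary}\label{cor:main}
For $n$ time series with at most $m$ vertices, $k$-center and $k$-median with arbitrary centers can be approximated within $1+\eps$ in time
\[
2^{O(k(m+1/\eps)\log(km/\eps))}\,n\log n .
\]
The algorithm for $k$-center is deterministic, and the one for $k$-median succeeds with constant probability.
\end{corollary}

\section{Constant-factor approximation}\label{sec:const}

We use Theorems~6.2 and~6.3 of the arXiv version of~\cite{DKS16}. For centers with at most $r$ vertices, they give an $8$-approximation for $k$-center in time $O(knmr\log(mr))$, and a $65$-approximation for $k$-median in time $O((nk+k^7\log^5n)\,mr\log(mr))$. The latter calls a randomized algorithm. We condition on its success.

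\begin{lemma}\label{lem:const}
Let $A$ be the output of these algorithms for $r=q+1$, and let $D$ be its cost. Then $D\le32\opt^*_{k,\ell}$ for $k$-center and $D\le260\opt^*_{k,\ell}$ for $k$-median. For $k$-median, moreover, $D\le130\sum_{\tau\in P}\min_i\rho_{\sigma_i,\delta_i}(\tau)$ for any $k$ pairs in which each $\sigma_i$ has at most $q$ edges.
\end{lemma}
\begin{proof}
The last claim follows from Lemma~\ref{lem:basic}(iii). For the others, we replace each pair $(c,\delta_0)$ of an admissible solution by a curve with at most $q$ edges. If $\delta_0=0$, then $c$ has at most $\ell$ monotone pieces, and we keep only its endpoints and turning points. Otherwise, apply Observation~\ref{obs:round} with $\delta=(1+\eps)\delta_0$, and take a $\delta$-skeleton $\sigma$ of the rounded curve. Then $d(\tau,\sigma)\le2\rho_{\sigma,\delta}(\tau)\le4\max\{\delta_0,d(\tau,c)\}$.
\end{proof}

\section{On computing with skeletons}\label{sec:compute}

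\begin{lemma}\label{lem:compute}
Let $\tau$ have at most $m$ vertices, let $\sigma$ have at most $q$ edges, and let $\delta>0$. In time $O(mq^2)$ we can decide whether $\tau$ $(x,\delta)$-follows $\sigma$, and find the cuts if it does. In time $O(mq^2/\eps+mq\log(mq))$ we can find $\tilde\rho$ with $\rho_{\sigma,\delta}(\tau)\le\tilde\rho\le(1+\eps)\rho_{\sigma,\delta}(\tau)$.
\end{lemma}
\begin{proof}
Mark the vertices of $\tau$, and the times at which a nonconstant edge of $\tau$ takes a value $z_j\pm x$, where $z_j$ is a vertex of $\sigma$. There are $O(mq)$ marked times. Given valid cuts, move each back to the latest marked time not after it. While the cut for $z_j$ moves, $\tau$ stays within $x$ of $z_j$, so (F1) is preserved. A piece loses a part at its end, and it gains at its front only values within $x$ of the first vertex of its edge. This preserves (F2). By (F2), a drop that starts in the new part of an ascending piece is at most $2x$, so (F3) is preserved too. Thus it suffices to cut at marked times.

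We compute the feasible positions of the $j$th cut for $j=1,2,\dots$ in turn. Conditions (F2) and (F3) pass to subcurves. So to test a position $t$, we need only consider the latest feasible position of the previous cut that is not after $t$. One sweep over the marked times maintains this position, the extreme values since then, and whether (F2) or (F3) has been violated since then. This takes time $O(mq)$ per cut.

To find $\tilde\rho$, compute $d(\tau,\sigma)$. By Lemma~\ref{lem:basic}(iii) this determines $\rho_{\sigma,\delta}(\tau)$ within a factor of $2$, and $O(1/\eps)$ decisions finish the search.
\end{proof}

Given the cuts, each list in Lemma~\ref{lem:exist} is found by one sweep. Theorem~\ref{thm:realize} therefore needs only a sort of $O(n(m+q))$ numbers. The prominences of all peaks and valleys of a curve can be computed in time $O(m\log m)$: for each local maximum, find the nearest strictly higher vertex on either side and the minima in between, and proceed symmetrically for local minima.

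\section{Hardness of unconstrained clustering}

We use two isometric embeddings of $\ell_\infty$, in the spirit of~\cite[Section~8]{DKS16}. For $h\in[0,4]^N$ let
\[
\tau_h=0,\ 20+h_1,\ 20-h_1,\ \dots,\ 20N+h_N,\ 20N-h_N,\ 20N+20 .
\]
For $f\in[-2,2]^N$ let $\gamma_f$ be the curve in the Euclidean plane that starts at $(0,0)$, visits
\[
(12j-5,0),\ (12j-4,f_j),\ (12j+4,f_j),\ (12j+5,0)\qquad\text{for } j=1,\dots,N,
\]
and ends at $(12N+6,0)$. In both cases the vertices for a zero coordinate are redundant. A vector with $r$ nonzero coordinates thus gives a curve with $O(r)$ vertices.

\begin{lemma}\label{lem:embed}
We have $d(\tau_h,\tau_{h'})=\|h-h'\|_\infty$ and $d(\gamma_f,\gamma_{f'})=\|f-f'\|_\infty$.
\end{lemma}
\begin{proof}
Matching corresponding vertices gives the upper bounds. Suppose that $h_j-h'_j>d(\tau_h,\tau_{h'})$. Then $\tau_{h'}$ must exceed $20j+h_j'$ and later fall below $20j-h_j'$, which it does not do. In the plane, the point $(12j,f_j)$ has distance at least $\min\{4,|f_j-f'_j|\}=|f_j-f'_j|$ from $\gamma_{f'}$.
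\end{proof}

The PCP theorem implies that the following two problems are NP-hard, for some constants $\eta>0$ and $\Delta$, on graphs $(U,E)$ of maximum degree $\Delta$ without isolated vertices.
\begin{itemize}
\item Decide whether the graph is $3$-colorable, or every $3$-coloring leaves at least $\eta|E|$ edges monochromatic~\cite{Pet94,BOT02}.
\item Given $k\le|E|$, decide whether $k$ vertices cover all edges, or any $k$ vertices miss at least $\eta|E|$ edges~\cite{PY91}. We may assume that the graph has no triangles, since subdividing every edge twice increases the size of a minimum vertex cover by exactly $|E|$.
\end{itemize}

\begin{theorem}\label{thm:hard}
With arbitrary centers, the following hold.
\begin{enumerate}
\item[(i)] For time series of unbounded complexity, $3$-median is APX-hard, and $3$-center is NP-hard to approximate within any factor below $2$. Under the Exponential Time Hypothesis, no such factor can be achieved for $3$-center in time $2^{o(m)}n^{O(1)}$.
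\item[(ii)] For planar curves with a constant number of vertices, $3$-median is APX-hard, and $3$-center is NP-hard to approximate within any factor below $2$.
\item[(iii)] For time series with a constant number of vertices, $k$-median is APX-hard when $k$ is part of the input.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) and (ii), take an instance of the coloring problem with $n$ vertices and orient its edges. Let $f_u\in\{0,\pm2\}^E$ be $2$ on the edges leaving $u$, $-2$ on the edges entering $u$, and $0$ elsewhere. Two such vectors have distance $4$ if the vertices are adjacent, and $2$ otherwise. The input curves are $\tau_{2+f_u}$ for (i) and $\gamma_{f_u}$ for (ii). The latter have at most $4\Delta+2$ vertices.

For an independent set $C$, the vector $\frac12\sum_{u\in C}f_u$ is within distance $1$ of every $f_u$ with $u\in C$. So a $3$-colorable graph gives radius at most $1$ and median cost at most $n$.

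In the other case, any three centers induce a coloring with at least $\eta n/2$ monochromatic edges. These contain a matching $M$ of size at least $\eta n/(4\Delta)$. By the triangle inequality, the two curves of a pair in $M$ pay at least $4$ together, so the radius is at least $2$. Pair up the other curves within their clusters, leaving out at most three. Each such pair pays at least $2$. So the median cost is at least $n-3+2|M|$.

The argument for the radius needs only one monochromatic edge, and in (i) we have $m=2|E|+2$. Under the Exponential Time Hypothesis, $3$-colorability cannot be decided in time $2^{o(|E|)}$~\cite{IPZ01}. This proves the last claim of (i).

For (iii), take an instance of the covering problem and create $R=\lceil2/\eta\rceil$ \emph{items} for each edge. Two distinct items are adjacent if their edges have a common vertex. Represent an item by the vector, indexed by items, that is $2$ at the item itself, $1$ at the adjacent items, and $0$ elsewhere. These vectors have bounded support. Their distance is $1$ for adjacent items and $2$ otherwise. The input consists of the corresponding $n=R|E|$ curves $\tau_h$.

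The items at one vertex are pairwise adjacent, so the coordinatewise midrange of their vectors is within $1/2$ of each of them. A vertex cover of size $k$ therefore gives cost at most $n/2$.

Conversely, consider any center. At most one item is at distance less than $1/2$ from it. The items at distance less than $1$ are pairwise adjacent, and as there are no triangles, their edges have a common vertex. If any $k$ vertices miss at least $\eta|E|$ edges, then at least $\eta n$ items pay at least $1$. The cost is then at least $(n-k)/2+\eta n/2\ge(1+\eta/2)\,n/2$.
\end{proof}

\section{Complexity of good centers}\label{sec:size}

The centers we construct can have a number of vertices linear in $n$. This cannot be avoided, as a variant of the example in~\cite[Section~9]{DKS16} shows.

\begin{lemma}
There are $n$ time series with four vertices each that are all within distance $1$ of one curve, while every curve with $L$ vertices has distance at least $2$ from at least $n-L$ of them.
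\end{lemma}
\begin{proof}
Take the curves $\tau_{2e_j}$ for the unit vectors $e_1,\dots,e_n$. By Lemma~\ref{lem:embed}, each is at distance $1$ from $\tau_{(1,\dots,1)}$. Suppose that $x=d(\tau_{2e_j},c)<2$. The value $20j+2$ is an $x$-peak of $\tau_{2e_j}$. By Lemma~\ref{lem:swing}(ii), $c$ has a $0$-peak, and hence a vertex, in the interval $(20j,20j+4)$. These intervals are disjoint.
\end{proof}

On this instance, a center with $o(n)$ vertices loses a factor $2-o(1)$ for both objectives with $k=1$. The curve $\tau_{(1,\dots,1)}$, on the other hand, is a zigzag over a skeleton with a single edge.

\begin{thebibliography}{99}\small
\bibitem{AG95} H.~Alt and M.~Godau. Computing the \Frechet{} distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.} 5, 1995.
\bibitem{BOT02} A.~Bogdanov, K.~Obata and L.~Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. FOCS 2002.
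\bibitem{BDNP22} K.~Bringmann, A.~Driemel, A.~Nusser and I.~Psarros. Tight bounds for approximate near neighbor searching for time series under the \Frechet{} distance. SODA 2022.
\bibitem{BDG19} K.~Buchin, A.~Driemel, J.~Gudmundsson, M.~Horton, I.~Kostitsyna, M.~L\"offler and M.~Struijs. Approximating $(k,\ell)$-center clustering for curves. SODA 2019.
\bibitem{BDS20} K.~Buchin, A.~Driemel and M.~Struijs. On the hardness of computing an average curve. SWAT 2020.
\bibitem{BDR21} M.~Buchin, A.~Driemel and D.~Rohde. Approximating $(k,\ell)$-median clustering for polygonal curves. SODA 2021.
\bibitem{CH23} S.-W.~Cheng and H.~Huang. Curve simplification and clustering under \Frechet{} distance. SODA 2023.
\bibitem{CKL21} V.~Cohen-Addad, Karthik C.~S. and E.~Lee. On approximability of clustering problems without candidate centers. SODA 2021.
\bibitem{DHPS25} A.~Driemel, J.~H\"ockendorff, I.~Psarros and C.~Sohler. A near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete \Frechet{} distance. arXiv:2508.07008, 2025.
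\bibitem{DHPSY26} A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler and D.~Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336, 2026.
\bibitem{DKS16} A.~Driemel, A.~Krivo\v{s}ija and C.~Sohler. Clustering time series under the \Frechet{} distance. SODA 2016. arXiv:1512.04349.
\bibitem{FL11} D.~Feldman and M.~Langberg. A unified framework for approximating and clustering data. STOC 2011.
\bibitem{HR14} S.~Har-Peled and B.~Raichel. The \Frechet{} distance revisited and extended. \emph{ACM Trans. Algorithms} 10, 2014.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{LS10} M.~Langberg and L.~Schulman. Universal $\eps$-approximators for integrals. SODA 2010.
\bibitem{MMR19} S.~Meintrup, A.~Munteanu and D.~Rohde. Random projections and sampling algorithms for clustering of high-dimensional polygonal curves. NeurIPS 2019.
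\bibitem{NT20} A.~Nath and E.~Taylor. $k$-Median clustering under discrete \Frechet{} and Hausdorff distances. SoCG 2020.
\bibitem{PY91} C.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43, 1991.
\bibitem{Pet94} E.~Petrank. The hardness of approximation: gap location. \emph{Comput. Complexity} 4, 1994.
\end{thebibliography}

\end{document}
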